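\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\begin{trivlist}\item[\hskip\labelsep\emph{Proof.}]}
 {\hfill$\Box$\end{trivlist}}
\newenvironment{prfof}[1]{\begin{trivlist}\item[\hskip\labelsep\emph{Proof of #1.}]}
 {\hfill$\Box$\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[\hskip\labelsep\emph{Remark.}]}
 {\hfill$\Diamond$\end{trivlist}}
\newcommand{\DDD}{\hfill$\Diamond$}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\uw}{\underline{w}}

\title{Existence and a sharp uniqueness criterion for the
$1$-dimensional incompressible fluid system with evaporation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

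\begin{document}
\maketitle

\begin{abstract}
We study the non-local system of first-order equations for an
incompressible mixture in a segment whose components evaporate at
space-time dependent rates and re-enter at one end.
Hattori proved existence and uniqueness for $C^1$ rates with a common
Lipschitz constant in space and a finite first moment.
We prove existence for measurable rates, each of them bounded, with no moment
condition. For every distribution of the sizes of the rates we then determine
exactly which spatial moduli of continuity $\omega$ guarantee uniqueness.
With a finite first moment the condition is
$\int_0 dr/\sqrt{r\,\omega(r)}=\infty$, which is weaker than Osgood's.
For a Pareto tail of index $b$ and $\omega(r)\asymp r\log^p(1/r)$ it is
$p\le 1+\min\{b,1\}$.
The proofs rest on a coupling of point processes with
last-arrival-time dependent intensity.
\end{abstract}

MSC2020-class: Primary~35F61; Secondary~35A02, 45G15, 60G55.

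Keywords: non-local first-order system, non-uniqueness,
generalized Osgood condition, point process, stochastic ranking process

\section{Introduction.}\label{s:intro}

Let the segment $[0,1]$ be filled with an incompressible mixture of fluids.
The component $\alpha$ evaporates at rate $w_\alpha(y,t)\ge0$ at position $y$
and time $t$. What evaporates is put back at once at $y=0$, and the remaining
fluid moves toward the closed end $y=1$, keeping its order, to fill the gaps.
If $U_\alpha(y,t)$ is the volume of the component $\alpha$ in $[y,1]$, the
motion is described by
\begin{equation}\label{e:pde}
\begin{gathered}
\frac{\partial U_\alpha}{\partial t}+v\,\frac{\partial U_\alpha}{\partial y}
=\int_y^1 w_\alpha(z,t)\frac{\partial U_\alpha}{\partial z}(z,t)\,dz,\qquad
v=-\sum_\beta\int_y^1 w_\beta(z,t)\frac{\partial U_\beta}{\partial z}(z,t)\,dz,\\
U_\alpha(0,t)=\lambda_\alpha,\qquad U_\alpha(1,t)=0,\qquad
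\sum_\alpha U_\alpha(y,t)=1-y,
\end{gathered}
\end{equation}
where $\lambda_\alpha$ is the total volume of the component.
This system is the infinite particle limit of the stochastic ranking process,
a move-to-front model of sales ranks \cite{HH1,HK,H19}.

For rates which do not depend on $y$ there are explicit solutions
\cite{HH2,timedep}. Position dependent rates were first treated by Hattori and
Kusuoka \cite{HK}, who assumed uniform bounds on $w_\alpha$ and
$\partial w_\alpha/\partial y$. Hattori \cite[Theorem~1]{H14} proved existence
and uniqueness, for a measure valued form of \eqref{e:pde} with $C^1$ rates,
under the two conditions
\begin{equation}\label{e:old}
M_W=\sum_\alpha\lambda_\alpha\|w_\alpha\|_\infty<\infty,\qquad
C_W=\sup_\alpha\Bigl\|\frac{\partial w_\alpha}{\partial y}\Bigr\|_\infty<\infty .
\end{equation}
He obtained the characteristic curves as the fixed point of a map $G$ defined
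through a point process whose intensity depends on its last arrival time.
In \cite[Appendix~A]{H14} he showed that $G$ still has a fixed point if
$C_W<\infty$ is replaced by a uniform bound on the oscillations of the rates;
uniqueness in that case was left undecided.
See \cite{Hopen} for a summary and related open problems.
The later proof of the hydrodynamic limit \cite{H19} also assumes \eqref{e:old},
and we know of no weaker hypothesis in the literature for position dependent
rates.

Both conditions exclude natural examples. The fits to ranking data in
\cite{HH2} give Pareto distributed rates of index about $0.6$, and such a
distribution has infinite mean. The simplest model in which the rank influences
sales, $w_\alpha=m_\alpha f(y,t)$, has $C_W=\infty$ as soon as
the popularities $m_\alpha$ are unbounded.

In this paper we show that neither condition is needed for existence, and we
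find the exact condition for uniqueness in terms of the size and the modulus of
continuity of the rates. Suppose that $w_\alpha\le M_\alpha$ and
$|w_\alpha(y,t)-w_\alpha(y',t)|\le\omega(|y-y'|)$ with $\omega$ concave.
The condition is
\begin{equation}\label{e:crit0}
\int_0^1H^{-1}\Bigl(\frac r{\omega(r)}\Bigr)\frac{dr}r=\infty,
\qquad\mbox{where}\quad H(x)=x\sum_\alpha\lambda_\alpha\min\{1,M_\alpha x\}.
\end{equation}
If it holds, the solution is unique. If it fails, there are smooth rates with
the same modulus and the same distribution of $M_\alpha$ for which there are
two solutions. In particular, the fixed point in \cite[Appendix~A]{H14} need
not be unique. Our uniqueness theorem also covers the product rates above, with
no condition on the distribution of $m_\alpha$, and some discontinuous rates.

Condition \eqref{e:crit0} is in general weaker than Osgood's condition
$\int_0dr/\omega(r)=\infty$. The reason is that a characteristic curve is
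influenced only by earlier times \emph{and} only by the curves downstream of it,
so that the difference of two solutions satisfies an inequality of Volterra type
in two variables. Integrals of the form \eqref{e:crit0} are known from the scalar
equation $u=k*g(u)$, where they govern the existence of non-trivial solutions.
This goes back to Gripenberg \cite{Gr} for power kernels; see also
\cite{BO,My,MO}. We do not use those results in the proofs.
From \cite{H14} we take the point process, the map $G$, and the idea of applying
Schauder's theorem to $G$. Coupling through a common Poisson random measure is
a standard device, which is applied to the particle system in \cite{H19}.

The paper is organized as follows. The results are stated in \S\,\ref{s:main}.
In \S\,\ref{s:pp} we construct the point process and prove a coupling
inequality, and in \S\,\ref{s:flows} we identify solutions with fixed points
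of $G$. Existence is proved in \S\,\ref{s:exist} and uniqueness in
\S\,\ref{s:unique}. The examples of non-uniqueness are constructed in
\S\,\ref{s:sharp}.

\section{Main results.}\label{s:main}

Fix $T>0$. The \emph{data} of the problem are the following.
The components form a probability space $(W,{\cal B},\lambda)$.
The rates $w_\alpha(y,t)$ are jointly measurable in
$(\alpha,y,t)\in W\times[0,1]\times[0,T]$, with
\begin{equation}\label{e:M}
0\le w_\alpha(y,t)\le M_\alpha<\infty
\end{equation}
for a measurable function $M$ on $W$ which is not almost everywhere $0$.
No integrability of $M$ is assumed.
The initial state is a probability measure
$\mu_0(d\alpha\times dz)=\sigma(\alpha,z)\lambda(d\alpha)\,dz$ on $W\times[0,1]$
whose marginals are $\lambda$ and the Lebesgue measure.

We label the initial point $(z,0)$ by $\gamma=-z\in[-1,0]$, and the boundary
point $(0,s)$ by $\gamma=s\in[0,T]$. The point with label $\gamma$ is thus
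$(\gamma^-,\gamma^+)$, where $\gamma^\pm=\max\{\pm\gamma,0\}$. Put
\[ \Delta=\{(\gamma,t)\mid 0\le t\le T,\ -1\le\gamma\le t\}. \]
A \emph{flow} is a continuous function $\theta:\Delta\to[0,1]$ which is
non-increasing in $\gamma$, non-decreasing in $t$, and satisfies
$\theta(\gamma,\gamma^+)=\gamma^-$. Since $\theta(-1,t)=1$ and $\theta(t,t)=0$,
the map $\theta(\cdot,t)$ is onto $[0,1]$. The set of flows is denoted by
$\Theta$.

A \emph{solution} is a pair consisting of a flow $y_C$ and a family of
probability measures $\mu_t$ on $W\times[0,1]$, measurable in $t\in[0,T]$ and
starting from $\mu_0$, such that the marginals of each $\mu_t$ are $\lambda$ and
the Lebesgue measure, and
\begin{equation}\label{e:motion}
\mu_t(B\times[y_C(\gamma,t),1])=\mu_0(B\times[\gamma^-,1])
-\int_{\gamma^+}^t\int_{B\times[y_C(\gamma,s),1]}
 w_\alpha(z,s)\,\mu_s(d\alpha\times dz)\,ds
\end{equation}
for all $B\in{\cal B}$ and $(\gamma,t)\in\Delta$.
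This is \eqref{e:pde} integrated along the characteristic curves $y_C$.
It is the formulation of \cite[Theorem~1]{H14}, where $W$ is a set of $C^1$
functions and $w_\alpha=\alpha$, except that we do not require the
differentiability of $y_C$ or the Lipschitz continuity of $\mu_t$.
Under the assumptions of \cite{H14} these follow from our first theorem. Put
\begin{equation}\label{e:psi}
\psi(x)=\int_W(1\wedge M_\alpha x)\,\lambda(d\alpha),\qquad x\ge0,
\end{equation}
and note that $\psi(x)\to0$ as $x\to0$.

\begin{thm}\label{t:exist}
For any data there exists a solution. Every solution satisfies
\begin{equation}\label{e:reg}
\Bigl|\int_Wh(\alpha)\mu_{t'}(d\alpha\times[y',1])
-\int_Wh(\alpha)\mu_t(d\alpha\times[y,1])\Bigr|\le|y'-y|+2\psi(|t'-t|)
\end{equation}
for all measurable $h:W\to[-1,1]$. If $M$ is integrable and each $w_\alpha$ is
continuous, then $\partial y_C/\partial t$ exists and is continuous.\DDD
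\end{thm}

\begin{rem}
In the setting of \cite{H14}, \eqref{e:reg} gives the Lipschitz constant $2M_W$
in time. The proof in \cite{H14} gives $2M_We^{2C_WT}$. The factor $2$ is missing
from the statement there, but it is needed: take the rate $0$ for a component
filling $[0,\frac12)$, the rate $1$ for a component filling $[\frac12,1]$,
$h=\pm1$ on the two components, and $y=y'=\frac12$.
\end{rem}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$ and $\omega(r)>0$ for $r>0$.
The basic regularity condition is
\begin{equation}\label{e:mod}
|w_\alpha(y,t)-w_\alpha(y',t)|\le\omega(|y-y'|)
\qquad\mbox{for all }\alpha,y,y',t.
\end{equation}
We prove uniqueness under the more general condition
\begin{equation}\label{e:genmod}
|w_\alpha(y,t)-w_\alpha(y',t)|\le A_\alpha\,\omega(|y-y'|)
+A'_\alpha\,\uw_\alpha(t)\,|y-y'|+|V(y,t)-V(y',t)|.
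\end{equation}
Here $A>0$ and $A'\ge0$ are $\lambda$-integrable, $\uw$ is measurable with
$0\le\uw_\alpha(t)\le w_\alpha(y,t)$ for all $y$, and $V$ is bounded, measurable,
and non-decreasing in $y$. Condition \eqref{e:mod} is the case $A=1$, $A'=0$,
$V=0$. Put
\begin{equation}\label{e:H}
H(x)=x\int_WA_\alpha\,(1\wedge M_\alpha x)\,\lambda(d\alpha),\qquad
{\cal I}(H,\omega)=\int_0^1H^{-1}\Bigl(\frac r{\omega(r)}\Bigr)\frac{dr}r\,.
\end{equation}
The function $H$ is an increasing bijection of $[0,\infty)$, and $H^{-1}$ is its
inverse.

\begin{thm}\label{t:unique}
If \eqref{e:genmod} holds and ${\cal I}(H,\omega)=\infty$, then the solution is
unique.\DDD
\end{thm}

\begin{rem}
For $\omega(r)=r$ we always have ${\cal I}(H,\omega)=\infty$. Hence there is
exactly one solution, with no moment condition on $M$, in each of the following
cases.
\begin{enumerate}
\item[(a)] The rates are $C^1$ in $y$ and
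$\int_W\|\partial w_\alpha/\partial y\|_\infty\,\lambda(d\alpha)<\infty$.
\item[(b)] The rates are $C^1$ in $y$ and
$|\partial w_\alpha/\partial y|\le C(1+w_\alpha)$ for a constant $C$.
Indeed, $1+w_\alpha\le e^C(1+\uw_\alpha)$ with
$\uw_\alpha(t)=\min_yw_\alpha(y,t)$. This includes $w_\alpha=m_\alpha f(y,t)$
for any positive $C^1$ function $f$ and any distribution of $m_\alpha$.
\item[(c)] There are finitely many components, with time independent rates of
bounded variation. Here $V$ is the sum of their variation functions.
\end{enumerate}
Either of (a) and (b) contains the case \eqref{e:old}.
\end{rem}

When $A=1$, the function $H$ depends only on the distribution $\pi$ of $M$, and
we write
\[ H_\pi(x)=x\int(1\wedge mx)\,\pi(dm). \]
The next theorem shows that the criterion cannot be improved for any $\pi$.

\begin{thm}\label{t:sharp}
Let $\omega$ be a modulus.
\begin{enumerate}
\item[(i)] Let $\pi$ be a probability measure on $[0,\infty)$, not concentrated
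at $0$, with ${\cal I}(H_\pi,\omega)<\infty$. Then there are data satisfying
\eqref{e:mod}, with $M$ distributed as $\pi$, $\sigma=1$, and every $w_\alpha$ in
$C^\infty([0,1]\times[0,T])$, which have at least two solutions.
\item[(ii)] If $\int_0^1dr/\sqrt{r\,\omega(r)}<\infty$, then there are data
satisfying \eqref{e:mod}, with only two components and time independent rates,
which have at least two solutions.\DDD
\end{enumerate}
\end{thm}

\begin{cor}\label{c:iff}
Fix a modulus $\omega$ and consider the data satisfying \eqref{e:mod}.
\begin{enumerate}
\item[(i)] Uniqueness holds for all such data with $M$ distributed as $\pi$
if and only if ${\cal I}(H_\pi,\omega)=\infty$.
\item[(ii)] Uniqueness holds for all such data with integrable $M$
if and only if $\int_0^1dr/\sqrt{r\,\omega(r)}=\infty$.
\item[(iii)] Uniqueness holds for all such data, with no restriction on $M$,
if and only if $\int_0^1dr/\omega(r)=\infty$.
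\item[(iv)] If $\pi((x,\infty))\asymp x^{-b}$ as $x\to\infty$ and
$\omega(r)\asymp r\log^p(1/r)$ as $r\to0$, with $b,p>0$, then the condition
in {\rm(i)} is $p\le1+\min\{b,1\}$.\DDD
\end{enumerate}
\end{cor}

\begin{rem}
Apply Theorem~\ref{t:sharp}(i) with $\pi$ the unit mass at $1$ and
$\omega(r)=\sqrt r$, and take images under $\alpha\mapsto w_\alpha$.
We obtain a set of smooth rates with values in $[0,1]$ which satisfies every
hypothesis of \cite[Theorem~1]{H14} except $C_W<\infty$, and every hypothesis of
\cite[Appendix~A]{H14}, and for which there are two solutions.
By Theorem~\ref{t:exist} both are Lipschitz continuous, with continuous
$\partial y_C/\partial t$.
\end{rem}

\section{The last arrival time and a coupling inequality.}\label{s:pp}

An \emph{intensity} is a measurable function $a_\alpha(\gamma,t)$ on
$W\times\Delta$ with $0\le a_\alpha\le M_\alpha$.
Let $(\alpha,Z)$ be a random variable with distribution $\mu_0$, and let $\Pi$ be
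an independent Poisson point process on $(0,T]\times[0,\infty)$ whose mean
measure is the Lebesgue measure. Almost surely, only finitely many points
$(s,\xi)\in\Pi$ have $\xi<M_\alpha$, and their times $s$ are distinct.
Given an intensity $a$, we can therefore define a right-continuous step process
$L$ by the following rule: $L_0=-Z$, and $L$ jumps to the value $L_s=s$ at each
point $(s,\xi)\in\Pi$ with $\xi<a_\alpha(L_{s-},s)$.
We call these times \emph{arrivals}. They form the point process of \cite{H14},
and $L_t$ is the last arrival time up to $t$, or $-Z$ if there has been none.
The process $L$ is non-decreasing. Put
\begin{equation}\label{e:theta}
\theta_a(\gamma,t)=\PP[L_t>\gamma],\qquad Y_t=\theta_a(L_t,t),
\end{equation}
and let $\nu_t$ be the distribution of $(\alpha,L_t)$.

We use, conditionally on $(\alpha,Z)$, the Mecke formula \cite[Chapter~4]{LP}:
for measurable $f\ge0$,
\[
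\EE\Bigl[\sum_{x\in\Pi}f(x,\Pi\setminus\{x\})\Bigr]=\int\EE[f(x,\Pi)]\,dx .
\]
We also use repeatedly that, given $(\alpha,Z)$, the probability of an arrival
in a Borel set of Lebesgue measure $x$ is at most $1\wedge M_\alpha x$.

\begin{prp}\label{p:basic}
For every intensity $a$ the following hold.
\begin{enumerate}
\item[(i)] $\PP[L_t\in N]\le|N|+\psi(|N|)$ for Borel sets $N\subset[-1,T]$, where
$|N|$ is the Lebesgue measure.
\item[(ii)] $\theta_a\in\Theta$, each $Y_t$ is uniformly distributed on $[0,1]$,
and
\begin{equation}\label{e:equi}
|\theta_a(\gamma',t')-\theta_a(\gamma,t)|
\le|\gamma'-\gamma|+\psi(|\gamma'-\gamma|)+\psi(|t'-t|).
\end{equation}
\item[(iii)] $\nu_t\le F(\alpha,\gamma)\lambda(d\alpha)\,d\gamma$, where
$F(\alpha,\gamma)=\sigma(\alpha,-\gamma)$ for $\gamma\le0$ and
$F(\alpha,\gamma)=M_\alpha$ for $\gamma>0$.\DDD
\end{enumerate}
\end{prp}
\begin{prf}
Either $L_t=-Z$, or $L_t$ is the time of a point of $\Pi$ below the level
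$M_\alpha$. This gives (i) and (iii). Inequality \eqref{e:equi} follows from (i)
and $\PP[L_{t'}\ne L_t]\le\psi(|t'-t|)$. The monotonicity of $\theta_a$ and its
values at $t=\gamma^+$ are clear from \eqref{e:theta}. Finally, $Y_t$ is uniform
because the distribution function of $L_t$ is continuous.
\end{prf}

\begin{prp}\label{p:linear}
For $B\in{\cal B}$ and $(\gamma,t)\in\Delta$,
\begin{equation}\label{e:balance}
\nu_t(B\times[-1,\gamma])=\mu_0(B\times[\gamma^-,1])
-\int_{\gamma^+}^t\int_{B\times[-1,\gamma]}
 a_\alpha(\gamma',s)\,\nu_s(d\alpha\times d\gamma')\,ds.
\end{equation}
No other measurable family of probability measures, with the member at time $t$
concentrated on $W\times[-1,t]$, satisfies \eqref{e:balance}.\DDD
\end{prp}
\begin{prf}
The event $L_t\le\gamma$ means that $Z\ge\gamma^-$ and that there is no arrival
in $(\gamma^+,t]$. Hence
$\one_{L_t\le\gamma}=\one_{Z\ge\gamma^-}-\sum_s\one_{L_{s-}\le\gamma}$,
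where the sum is over the arrivals $s\in(\gamma^+,t]$.
Taking expectations gives \eqref{e:balance}.

Let $D_t$ be the difference of two families satisfying \eqref{e:balance},
restricted to $\{M\le K\}\times[-1,T]$ for a constant $K$. We claim that
\begin{equation}\label{e:forward}
D_t(E)=\int_0^t\int a_\alpha(\gamma',s)
\bigl(\one_E(\alpha,s)-\one_E(\alpha,\gamma')\bigr)
D_s(d\alpha\times d\gamma')\,ds
\end{equation}
for all measurable $E$. Let $E=B\times[-1,\gamma]$. As $D_s$ is concentrated on
$\gamma'\le s$, the difference of indicators is $0$ for $s\le\gamma$ and is
$-\one_E(\alpha,\gamma')$ for $s>\gamma$. So \eqref{e:forward} follows from
\eqref{e:balance} if $\gamma\le t$. If $\gamma>t$, both sides vanish, by
\eqref{e:balance} at $(t,t)$. The $\pi$-$\lambda$ theorem extends
\eqref{e:forward} to all $E$. The total variation norms thus satisfy
$\|D_t\|\le2K\int_0^t\sup_{u\le s}\|D_u\|\,ds$. Gronwall's inequality gives
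$D_t=0$, and $K$ is arbitrary.
\end{prf}

The next inequality is our main tool. The indicator in it leads to the
Volterra structure in two variables. The exponential factor expresses that a
component with a large rate quickly forgets a perturbation.

\begin{prp}\label{p:coupling}
Let $a$ and $\tilde a$ be intensities, both bounded below by a measurable
function $\uw_\alpha(t)\ge0$, and let $L$ be the process with intensity $a$.
For $B\in{\cal B}$ and $(\gamma,t)\in\Delta$,
\begin{equation}\label{e:coupling}
\begin{split}
&|\theta_a(\gamma,t)-\theta_{\tilde a}(\gamma,t)|\le\lambda(W\setminus B)\\
&\qquad+\EE\Bigl[\one_B(\alpha)\int_0^t\one_{L_s\le\gamma}\,
|a_\alpha(L_s,s)-\tilde a_\alpha(L_s,s)|\,
e^{-\int_s^t\uw_\alpha(u)\,du}\,ds\Bigr].
\end{split}
\end{equation}
\DDD
\end{prp}
\begin{prf}
Construct $\tilde L$ with intensity $\tilde a$ from the same $(\alpha,Z,\Pi)$.
Suppose that exactly one of $L_t$ and $\tilde L_t$ is at most $\gamma$.
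Since $L_0=\tilde L_0$, there is $s\in(0,t]$ such that $L_{s-}=\tilde L_{s-}$ and
the two processes differ throughout $[s,t]$. Then:
\begin{itemize}
\item $L_{s-}\le L_t\wedge\tilde L_t\le\gamma$, by monotonicity;
\item there is a point $(s,\xi)\in\Pi$ with $\xi$ between $a_\alpha(L_{s-},s)$
and $\tilde a_\alpha(L_{s-},s)$, since exactly one process jumps at $s$;
\item there is no point $(u,\xi')\in\Pi$ with $s<u\le t$ and
$\xi'<\uw_\alpha(u)$, since it would give $L_u=\tilde L_u=u$.
\end{itemize}
By the Mecke formula and the independence of $\Pi$ before and after time $s$,
the expected number of points $(s,\xi)$ with these three properties, on the
event $\alpha\in B$, is the expectation in \eqref{e:coupling}.
\end{prf}

\section{Flows and representation of solutions.}\label{s:flows}

For $\theta\in\Theta$ define an intensity $a^\theta$ and a flow $G(\theta)$ by
\begin{equation}\label{e:G}
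a^\theta_\alpha(\gamma,t)=w_\alpha(\theta(\gamma,t),t),\qquad
G(\theta)=\theta_{a^\theta}.
\end{equation}
This is the map $G$ of \cite{H14}. Its fixed points correspond exactly to the
solutions, with no regularity assumption on the rates.

\begin{prp}\label{p:rep}
\begin{enumerate}
\item[(i)] Suppose that an intensity $a$ satisfies, for each $t$,
\begin{equation}\label{e:consistent}
a_\alpha(L_t,t)=w_\alpha(Y_t,t)\quad\mbox{almost surely.}
\end{equation}
Then $y_C=\theta_a$ and the distributions $\mu_t$ of $(\alpha,Y_t)$ form a
solution. This applies to $a=a^\theta$ whenever $G(\theta)=\theta$.
\item[(ii)] If $(y_C,\mu_t)$ is a solution, then $G(y_C)=y_C$, and $\mu_t$ is the
distribution of $(\alpha,Y_t)$ for the intensity $a^{y_C}$.
In particular, $y_C$ determines $\mu_t$.\DDD
\end{enumerate}
\end{prp}
\begin{prf}
(i) We have $Y_0=Z$, and $\mu_t$ has the required marginals by
Proposition~\ref{p:basic}. The event $\{L_t\le\gamma\}$ is contained in
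$\{Y_t\ge\theta_a(\gamma,t)\}$, and both have probability
$1-\theta_a(\gamma,t)$, so they agree almost surely.
Together with \eqref{e:consistent}, this turns \eqref{e:balance} into
\eqref{e:motion}.

(ii) Put $\Lambda_t(y)=\min\{\gamma\in[-1,t]\mid y_C(\gamma,t)\le y\}$. Then
\[
\Lambda_t(y)\le\gamma\ \Leftrightarrow\ y\ge y_C(\gamma,t),
\qquad y_C(\Lambda_t(y),t)=y,
\]
and in particular $\Lambda$ is measurable in $(t,y)$. By these relations and
\eqref{e:motion}, the images of $\mu_t$ under
$(\alpha,y)\mapsto(\alpha,\Lambda_t(y))$ satisfy \eqref{e:balance} with
$a=a^{y_C}$. By Proposition~\ref{p:linear} they are the measures $\nu_t$. Hence
\[
G(y_C)(\gamma,t)=1-\nu_t(W\times[-1,\gamma])
=1-\mu_t(W\times[y_C(\gamma,t),1])=y_C(\gamma,t),
\]
and $\mu_t$ is the image of $\nu_t$ under
$(\alpha,\gamma)\mapsto(\alpha,y_C(\gamma,t))$.
\end{prf}

\section{Fixed points and existence for measurable rates.}\label{s:exist}

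In this section we use Proposition~\ref{p:coupling} with $\uw=0$ and
$B=B_K:=\{M\le K\}$. Note that $\lambda(W\setminus B_K)\to0$ as $K\to\infty$.

\begin{lem}\label{l:schauder}
If every $w_\alpha(\cdot,t)$ is continuous, then $G$ has a fixed point.\DDD
\end{lem}
\begin{prf}
The set $\Theta$ is closed and convex in $C(\Delta)$, and it contains
$\theta(\gamma,t)=\gamma^-$. By \eqref{e:equi}, $G(\Theta)$ is relatively
compact. If $\theta_n\to\theta$ uniformly, then \eqref{e:coupling}, with $L$ the
process of intensity $a^\theta$, gives
\[
\|G(\theta_n)-G(\theta)\|_\infty\le\lambda(W\setminus B_K)
+\EE\Bigl[\one_{B_K}(\alpha)\int_0^T
|w_\alpha(\theta_n(L_s,s),s)-w_\alpha(\theta(L_s,s),s)|\,ds\Bigr].
\]
The expectation tends to $0$ by bounded convergence. Thus $G$ is continuous,
and Schauder's theorem applies.
\end{prf}

This argument breaks down for discontinuous rates. We pass to the limit along
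fixed points instead, for which incompressibility is available.

\begin{lem}\label{l:closure}
Let $w^n$ be rates satisfying \eqref{e:M} with the same $M$, and suppose that
$w^n_\alpha(\cdot,t)\to w_\alpha(\cdot,t)$ in $L^1([0,1])$ for every
$(\alpha,t)$. Let $\theta^n$ be a fixed point of the map \eqref{e:G} for the
rates $w^n$ and the initial state $\mu_0$. Then a subsequence of $\theta^n$
converges uniformly to a fixed point of $G$.\DDD
\end{lem}
\begin{prf}
By \eqref{e:equi} we may assume that $\theta^n\to\theta\in\Theta$ uniformly.
Let $L^n$ be the process with intensity $w^n_\alpha(\theta^n(\gamma,t),t)$,
and put
\[
R^n_\alpha(\gamma,s)=
|w^n_\alpha(\theta^n(\gamma,s),s)-w_\alpha(\theta(\gamma,s),s)|\le M_\alpha .
\]
By \eqref{e:coupling},
\[
\|\theta^n-G(\theta)\|_\infty\le\lambda(W\setminus B_K)
+\int_0^T\EE[\one_{B_K}(\alpha)R^n_\alpha(L^n_s,s)]\,ds .
\]
It therefore suffices to show, for fixed $K$ and $s$, that
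\begin{equation}\label{e:goal}
\EE[\one_{B_K}(\alpha)R^n_\alpha(L^n_s,s)]\to0 .
\end{equation}

By Proposition~\ref{p:basic}(i), the variables $L^n_s$ have uniformly integrable
densities $p^n$ on $[-1,s]$, and $\theta^n(\gamma,s)=\int_\gamma^sp^n$.
Hence $\theta(\gamma,s)=\int_\gamma^sp$ for a probability density $p$, and
$p^n\to p$ weakly in $L^1$. For bounded Borel functions $f$,
\begin{equation}\label{e:cov}
\int_{-1}^sf(\theta^n(\gamma,s))\,p^n(\gamma)\,d\gamma
=\int_{-1}^sf(\theta(\gamma,s))\,p(\gamma)\,d\gamma=\int_0^1f(y)\,dy .
\end{equation}
Let $\eta>0$ and $E_n=\{p^n>\eta,\ p>\eta\}\subset[-1,s]$. Weak convergence gives
\begin{equation}\label{e:bad}
\limsup_n\PP[L^n_s\notin E_n]
\le\eta(1+T)+\lim_n\int_{\{p\le\eta\}}p^n\le2\eta(1+T).
\end{equation}
For each $\alpha$ and each continuous $f$, \eqref{e:cov} implies
\[
\int_{E_n}R^n_\alpha\,d\gamma\le
\frac{\|w^n_\alpha(\cdot,s)-f\|_1+\|w_\alpha(\cdot,s)-f\|_1}\eta
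+\int_{-1}^s|f(\theta^n(\gamma,s))-f(\theta(\gamma,s))|\,d\gamma .
\]
Letting $n\to\infty$ and then $f\to w_\alpha(\cdot,s)$ in $L^1$, we find
$\int_{E_n}R^n_\alpha\,d\gamma\to0$. On $B_K\times[-1,s]$ the functions
$\one_{E_n}R^n$ are thus bounded by $K$ and tend to $0$ in
$\lambda\times d\gamma$-measure. The function $F$ of
Proposition~\ref{p:basic}(iii) is integrable on this set, so
\[
\EE[\one_{B_K}(\alpha)\one_{E_n}(L^n_s)R^n_\alpha(L^n_s,s)]
\le\int_{B_K}\int_{E_n}R^n_\alpha\,F\,d\gamma\,d\lambda\to0 .
\]
With \eqref{e:bad}, the upper limit in \eqref{e:goal} is at most $2K\eta(1+T)$,
and $\eta$ is arbitrary.
\end{prf}

\begin{prfof}{Theorem~\ref{t:exist}}
Extend the rates by $0$ to $y>1$ and put
$w^n_\alpha(y,t)=n\int_y^{y+1/n}w_\alpha(z,t)\,dz$. These rates are continuous in
$y$ and satisfy the assumptions of Lemma~\ref{l:closure}.
Lemmas~\ref{l:schauder} and \ref{l:closure} give a fixed point of $G$, and
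Proposition~\ref{p:rep} gives a solution.

Now represent an arbitrary solution as in Proposition~\ref{p:rep}(ii).
For $t'=t$, \eqref{e:reg} holds because $Y_t$ is uniform. For $t<t'$ and $y'=y$,
its left hand side is at most the probability of the symmetric difference of
$\{Y_t\ge y\}$ and $\{Y_{t'}\ge y\}$. These events have equal probabilities, so
this is $2\PP[Y_{t'}<y\le Y_t]$. Since $Y$ is non-decreasing between arrivals,
it is at most $2\psi(t'-t)$. This proves \eqref{e:reg}.

By \eqref{e:balance},
\[
y_C(\gamma,t)=\gamma^-+\int_{\gamma^+}^t
\EE[\one_{L_s\le\gamma}\,w_\alpha(y_C(L_s,s),s)]\,ds .
\]
For given $(\gamma,s)$, almost surely $L$ is constant near $s$ and
$L_s\ne\gamma$. If the rates are continuous and $M$ is integrable, the
expectation is therefore continuous in $(\gamma,s)$ by dominated convergence.
\end{prfof}

\begin{rem}
The density $\sigma$ is used only in Proposition~\ref{p:basic}(iii) and
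Lemma~\ref{l:closure}. It is not needed for existence when the rates are
continuous in $y$, nor for Theorem~\ref{t:unique}. For measurable rates it cannot
be dispensed with. Let $W=[0,1]$, let $\mu_0$ be uniform on the diagonal, and let
$w_\alpha(y,t)=\one_{y=\alpha}$. For a fixed point $y_C$, the function
$u(x,t)=y_C(-x,t)-x$ would satisfy
\[
u(x,t)=\int_x^1\Bigl(1-\exp\Bigl(-\int_0^t\one_{u(z,s)=0}\,ds\Bigr)\Bigr)dz .
\]
If $u(x,t)=0$ for some $x<1$ and $t>0$, then $u=0$ on $[x,1]\times[0,t]$ by
monotonicity, and the right hand side is positive. Otherwise the right hand side
vanishes identically. Both cases are contradictory, so there is no solution.
\end{rem}

\section{Uniqueness under the integral criterion.}\label{s:unique}

Let $H$ be as in \eqref{e:H}. Since $H(x)/x$ is non-decreasing and $H(x)/x^2$ is
non-increasing,
\begin{equation}\label{e:scale}
cH(x)\le H(cx)\le c^2H(x)\quad(c\ge1),\qquad
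H(x)\ge H(1)\,x^2\quad(0\le x\le1).
\end{equation}
We combine the two variables of a flow into one by putting
\[
\ell(\gamma)=\EE[A_\alpha\one_{-Z\le\gamma}]+\gamma^+,\qquad
\rho(\gamma,t)=\ell(\gamma)+t .
\]
The function $\ell$ is continuous and increasing on $[-1,T]$.

\begin{lem}\label{l:corner}
Put $C=1+1/H(1)$. For every intensity, every $(\gamma,t)\in\Delta$, and
$0\le x\le1$,
\[
\EE\Bigl[A_\alpha\int_0^t\one_{L_s\le\gamma}\,
\one_{\rho(L_s,s)\ge\rho(\gamma,t)-x}\,ds\Bigr]\le CH(x).
\]
\DDD
\end{lem}
\begin{prf}
The integrand vanishes unless $s\ge t-x$ and
$\ell(\gamma)-x\le\ell(L_s)\le\ell(\gamma)$. Fix such an $s$.
If $L_s\le0$, then $-Z=L_s$ lies in a fixed subinterval of $[-1,0]$ on which
$\ell$ increases by at most $x$. By the definition of $\ell$, the expectation of
$A_\alpha$ on this event is at most $x$.
If $L_s>0$, then there is an arrival in $[\gamma-x,\gamma]$, and the expectation
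of $A_\alpha$ on this event is at most $\int A(1\wedge Mx)\,d\lambda$.
Integration in $s$ gives the bound $x^2+H(x)$, which is at most $CH(x)$ by
\eqref{e:scale}.
\end{prf}

\begin{prfof}{Theorem~\ref{t:unique}}
By Proposition~\ref{p:rep} it suffices to show that, if $G$ has two different
fixed points $\theta$ and $\tilde\theta$, then ${\cal I}(H,\omega)<\infty$.
Put $D=|\theta-\tilde\theta|$. For large $n$ define $r_n$ by
$\omega(r_n)=8^{-n}$, so that $r_n\downarrow0$, and put
\[
\rho_n=\min\{\rho(\gamma,t)\mid(\gamma,t)\in\Delta,\ D(\gamma,t)\ge r_n\}.
\]
The set is compact, and non-empty for large $n$. The sequence $\rho_n$ is
non-increasing and has a limit $\rho_\infty\ge0$. Put
$\eps_n=\rho_n-\rho_\infty$, and consider only $n$ with $\eps_n\le1$.

Let $(\gamma,t)$ attain the minimum $\rho_n$, let $L$ be the process with
intensity $a^\theta$, and write $D_s=D(L_s,s)$.
Proposition~\ref{p:coupling} with $B=W$, and \eqref{e:genmod}, give
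$r_n\le Q_1+Q_2+Q_3$, where
\begin{align*}
Q_1&=\EE\Bigl[A_\alpha\int_0^t\one_{L_s\le\gamma}\,\omega(D_s)\,ds\Bigr],\\
Q_2&=\EE\Bigl[A'_\alpha\int_0^t\one_{L_s\le\gamma}\,D_s\,\uw_\alpha(s)\,
 e^{-\int_s^t\uw_\alpha(u)\,du}\,ds\Bigr],\\
Q_3&=\EE\Bigl[\int_0^t\one_{L_s\le\gamma}\,
 |V(\theta(L_s,s),s)-V(\tilde\theta(L_s,s),s)|\,ds\Bigr].
\end{align*}
If $s<t$ and $L_s\le\gamma$, then $\rho(L_s,s)<\rho_n$, and so $D_s<r_n$.
All three integrands vanish when $D_s=0$. Otherwise there is $i\ge0$ with
\begin{equation}\label{e:level}
r_{n+i+1}\le D_s<r_{n+i},\qquad\mbox{and hence}\qquad
\rho(L_s,s)\ge\rho_{n+i+1}\ge\rho_\infty .
\end{equation}
In particular, only the times $s\ge t-\eps_n$ contribute. It follows that
\[
Q_2\le r_n\int_WA'_\alpha\,(1\wedge M_\alpha\eps_n)\,\lambda(d\alpha)=o(r_n).
\]
Extend $V(\cdot,s)$ by its boundary values outside $[0,1]$. Since
$\theta(L_s,s)=Y_s$ is uniform,
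\[
Q_3\le\eps_n\sup_s\int_0^1\bigl(V(y+r_n,s)-V(y-r_n,s)\bigr)dy
\le4\|V\|_\infty\,\eps_nr_n=o(r_n).
\]
Thus there is $n_0$ such that $r_n\le2Q_1$ for $n\ge n_0$.
By \eqref{e:level} and Lemma~\ref{l:corner},
\begin{equation}\label{e:recursion}
r_n\le2C\sum_{i\ge0}8^{-n-i}H(\rho_n-\rho_{n+i+1}),\qquad n\ge n_0 .
\end{equation}

Put $q(r)=r/\omega(r)$ and $X_n=\sum_{i\ge0}2^{-i}(\rho_n-\rho_{n+i+1})$.
By \eqref{e:scale}, $H(\rho_n-\rho_{n+i+1})\le H(2^iX_n)\le4^iH(X_n)$.
So \eqref{e:recursion} yields $q(r_n)\le4CH(X_n)\le H(4CX_n)$.
The sums over $n$ telescope, and we obtain
\begin{equation}\label{e:summable}
\sum_{n\ge n_0}H^{-1}(q(r_n))\le4C\sum_{n\ge n_0}X_n
\le4C\eps_{n_0}\sum_{i\ge0}2^{-i}(i+1)<\infty .
\end{equation}
By concavity, $\omega$ and $q$ are non-decreasing and locally Lipschitz on
$(0,\infty)$, and $1/r=\omega'/\omega+q'/q$ almost everywhere. The integral of
$\omega'/\omega$ over $[r_{n+1},r_n]$ is $\log8$. Therefore
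\[
\int_0^{r_{n_0}}H^{-1}(q(r))\frac{dr}r
\le\log8\sum_{n\ge n_0}H^{-1}(q(r_n))
+\int_0^{q(r_{n_0})}H^{-1}(x)\frac{dx}x\,.
\]
The sum is finite by \eqref{e:summable}. The last integral is finite because
$H^{-1}(x)=O(\sqrt x)$ as $x\to0$, by \eqref{e:scale}.
Hence ${\cal I}(H,\omega)<\infty$.
\end{prfof}

\section{Non-uniqueness and sharpness of the criterion.}\label{s:sharp}

Throughout this section $\delta_k=2^{-k}$. Since $r/\omega(r)$ is
non-decreasing, for any increasing bijection $H$ of $[0,\infty)$ we have
\begin{equation}\label{e:dyadic}
{\cal I}(H,\omega)<\infty\quad\Leftrightarrow\quad
\sum_{k\ge1}H^{-1}\bigl(\delta_k/\omega(\delta_k)\bigr)<\infty .
\end{equation}
Both constructions use a sequence of finely striped layers of fluid.
If the layer $k$ is displaced by $\delta_k$, it loses the volume
$2\delta_k=\delta_{k-1}$ by evaporation, and this displaces the layer $k-1$.
The summability in \eqref{e:dyadic} allows the whole cascade, starting from
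$k=\infty$, to take place in finite time. We begin with the simpler case, in
which the layers are present in the initial state.

\subsection{Two components with time independent rates.}

\begin{prfof}{Theorem~\ref{t:sharp}(ii)}
By \eqref{e:dyadic} with $H(x)=x^2$, the numbers
$s_k=\sqrt{\delta_k/\omega(\delta_k)}$ are summable. Put
\[
N_k=\lceil s_k/\delta_k\rceil,\qquad x_k=1-3\sum_{i\ge k}N_i\delta_i,\qquad
t_k=16\sum_{i\ge k}s_i .
\]
Choose $k_0$ such that $x_{k_0}\ge0$, $t_{k_0}\le T$, and
$8s_k\omega(\delta_k)\le1$ for $k\ge k_0$. For $k\ge k_0$ divide $[x_k,x_{k+1}]$
into $N_k$ intervals $[x,x+3\delta_k]$, and let $S_k$ be the union of their
initial parts $[x,x+\delta_k/2]$. Then $|S_k|\ge s_k/2$.
At time $0$ let the component $1$ fill $S=\bigcup_{k\ge k_0}S_k$, and let the
component $2$ fill the rest of $[0,1]$. Put
\[ w_1(y)=\omega(\mathrm{dist}(y,S)),\qquad w_2=0 . \]
Condition \eqref{e:mod} holds because $\omega$ is subadditive. Moreover,
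\begin{equation}\label{e:gap}
w_1(z+u)\ge\omega(\delta_k/2)\ge\omega(\delta_k)/2,\qquad
z\in S_k,\ \ \delta_k\le u\le2\delta_k .
\end{equation}
The intensity $a=0$ satisfies \eqref{e:consistent}, so the fluid at rest,
$y_C(\gamma,t)=\gamma^-$, is a solution.

For $n\ge k_0$ let $\theta^n$ be a fixed point for the rates
$w_1^n=w_1+\omega(\delta_n)$ and $w^n_2=0$. The displacement
$u(x,t)=\theta^n(-x,t)-x=\PP[Z\ge x,\ L_t>0]$ satisfies
\[
u(x,t)=\int_{S\cap[x,1]}
\Bigl(1-\exp\Bigl(-\int_0^tw^n_1(z+u(z,s))\,ds\Bigr)\Bigr)dz .
\]
It is non-increasing in $x$ and non-decreasing in $t$. If
\begin{equation}\label{e:lower}
w_1^n(z+u(z,s))\ge\omega(\delta_k)/2\qquad
\mbox{for }(z,s)\in S_k\times[t_{k+1},t_k],
\end{equation}
then, since $1-e^{-x}\ge x/2$ on $[0,1]$,
\begin{equation}\label{e:double}
u(x_k,t_k)\ge\frac{s_k}2\bigl(1-e^{-8s_k\omega(\delta_k)}\bigr)
\ge2s_k^2\,\omega(\delta_k)=2\delta_k .
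\end{equation}

We prove $u(x_k,t_k)\ge2\delta_k$ for $k=n,n-1,\dots,k_0$ by induction.
For $k=n$, \eqref{e:lower} is obvious. Suppose that
$u(x_{k+1},t_{k+1})\ge2\delta_{k+1}=\delta_k$ but $u(x_k,t_k)<2\delta_k$.
By monotonicity, $\delta_k\le u\le2\delta_k$ on
$[x_k,x_{k+1}]\times[t_{k+1},t_k]$. Then \eqref{e:gap} gives \eqref{e:lower},
and \eqref{e:double} gives a contradiction.

Thus $\theta^n(-x_{k_0},t_{k_0})\ge x_{k_0}+2\delta_{k_0}$ for all $n\ge k_0$.
By Lemma~\ref{l:closure}, with $M=2\omega(1)$, there is a fixed point for the
rates $w_1,w_2$ satisfying the same inequality. It gives a solution which is not
at rest.
\end{prfof}

\subsection{Smooth rates with a prescribed distribution of sizes.}

In general the volumes of the layers are not summable, so the layers cannot all
be placed in the initial state. We create each of them at the boundary shortly
before it is needed. Both solutions are then explicit.

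\begin{prfof}{Theorem~\ref{t:sharp}(i)}
\emph{Step 1. Components and time intervals.}
Write $H=H_\pi$ and $s_k=H^{-1}(\delta_k/\omega(\delta_k))$. Since
$\sum s_k<\infty$, there are positive numbers $1=\eps_1\ge\eps_2\ge\cdots$
tending to $0$ with $\sum s_k/\eps_k<\infty$. Choose $m_*>0$ with
$p_*=\pi([m_*,\infty))>0$. Let
\[
W=[0,\infty)\times\{1,2,\dots\}\times({\mathbb Z}/3{\mathbb Z})
\times({\mathbb Z}/17{\mathbb Z}),\qquad\alpha=(m,n,c,j).
\]
Under $\lambda$ the coordinates are independent, $m$ has distribution $\pi$,
$\lambda(n\ge k)=\eps_k$, and $c$ and $j$ are uniform.
Put $M_\alpha=m$, $\sigma=1$, and
\[ W_k=\{\alpha\mid m\ge m_*,\ n\ge k,\ c\equiv k\bmod3\}. \]
Let $W_{k,j}$ be the part of $W_k$ with last coordinate $j$.
Any three consecutive sets $W_k$ are pairwise disjoint, and each $\alpha$ lies in
only finitely many $W_k$. Put
\[
\tau_k=\frac{51\cdot128}{p_*}\,\frac{s_k}{\eps_k},\qquad
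\kappa_k=\int_{W_{k,j}}(1\wedge m\tau_k)\,d\lambda .
\]
The number $\kappa_k$ does not depend on $j$. Since $1\wedge m\tau_k$ is
non-decreasing in $m$, we have $\kappa_k\ge p_*\eps_k\psi(\tau_k)/51$.
With \eqref{e:scale} this gives
\begin{equation}\label{e:kappa}
\tau_k\kappa_k\ge\frac{p_*\eps_k}{51}H(\tau_k)\ge128\,H(s_k)
=\frac{128\,\delta_k}{\omega(\delta_k)}\,.
\end{equation}
In particular $\kappa_k/\delta_k\to\infty$. Put
$N_k=\lceil\kappa_k/(17\delta_k)\rceil$ and
$t_k=\sum_{i\ge k}(\tau_i+\tau_{i+1})$. Choose $k_0$ such that $t_{k_0}\le T$
and, for $k\ge k_0$,
\begin{equation}\label{e:k0}
\omega(\delta_k)\le m_*,\qquad\kappa_k\ge32\delta_k,\qquad
\frac{\delta_k}4\le e^{-1/34}\frac{\kappa_k}{34N_k}
\le\frac{\kappa_k}{34N_k}\le\frac{\delta_k}2 .
\end{equation}
For $k\ge k_0$ put $I_k=(t_{k+1},t_{k+1}+\tau_k]$ and
$J_{k+1}=(t_{k+1}+\tau_k,t_k]$. Both $I_k$ and $J_k$ have length $\tau_k$, and
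in increasing order of time the intervals are
\begin{equation}\label{e:order}
\dots,\ I_{k+1},\ J_{k+2},\ I_k,\ J_{k+1},\ I_{k-1},\ J_k,\ \dots
\end{equation}
For an interval $I$, let $\chi_I$ be a smooth function with values in $[0,1]$,
with compact support in the interior of $I$ and with integral $|I|/2$.

\smallskip
\emph{Step 2. The layers.}
Divide $I_k$ into $17N_k$ cells of equal length, number them consecutively, and
call the number of a cell modulo $17$ its type. If $\alpha\in W_{k,j}$ and $t$
lies in a cell $I\subset I_k$ of type $j$, put
$b_\alpha(t)=(m\wedge\tau_k^{-1})\chi_I(t)$. In all other cases put
$b_\alpha(t)=0$. Consider the intensity $a_\alpha(\gamma,t)=b_\alpha(t)$, for
which the arrivals form a Poisson process given $\alpha$.

For $\alpha\in W_{k,j}$, the integral of $b_\alpha$ over a cell of type $j$ in
$I_k$ is $\zeta=(1\wedge m\tau_k)/(34N_k)$. Hence the probability that the last
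arrival in $I_k$ exists and lies in a given cell of type $j$ is
\[ \int_{W_{k,j}}(1-e^{-\zeta})\,e^{-l\zeta}\,d\lambda, \]
where $l\le N_k-1$ is the number of later cells of that type.
The integrand lies between $\zeta e^{-N_k\zeta}\ge\zeta e^{-1/34}$ and $\zeta$.
By \eqref{e:k0} the probability lies in $[\delta_k/4,\delta_k/2]$.
Summing over the cells, we see that the probability $h_k$ of an arrival in $I_k$
satisfies
\begin{equation}\label{e:hk}
h_k\ge e^{-1/34}\kappa_k/2\ge\kappa_k/4\ge8\delta_k .
\end{equation}

Let $X_k(u)$ be the probability of an arrival in $I_k$ later than $u$.
The function $X_k$ maps the closures of the cells onto consecutive closed
intervals which cover $[0,h_k]$ and have lengths in $[\delta_k/4,\delta_k/2]$.
We call these intervals strips. Let $S_{k,j}$ be the union of the strips coming
from cells of type $j$. Between two of them lie at least $16$ other strips, so
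their distance is at least $4\delta_k$.

For the right endpoint $x$ of each strip in $S_{k,j}$, take a smooth function
with values in $[0,1]$, supported in $(x,x+4\delta_k)$, equal to $1$ on
$[x+\delta_k/2,x+3\delta_k]$, and with derivative bounded by $4/\delta_k$.
The supports are disjoint. The sum $\phi_{k,j}$ of these functions satisfies
\begin{equation}\label{e:phi}
\begin{aligned}
\phi_{k,j}&=0\quad\mbox{on $S_{k,j}$ and outside }(0,h_k+4\delta_k),\\
\phi_{k,j}&=1\quad\mbox{on }S_{k,j}+[\delta_k,3\delta_k].
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3. The rates.}
Define $\beta_k>0$ by $h_k(1-e^{-\beta_k\tau_k/2})=2\delta_k$.
Since $-\log(1-x)\le2x$ on $[0,\frac12]$, \eqref{e:kappa} and \eqref{e:hk} give
\[ \beta_k\le\frac{8\delta_k}{\tau_kh_k}\le\frac{\omega(\delta_k)}4 . \]
For $\alpha=(m,n,c,j)$ define the rate and a second intensity by
\begin{align*}
w_\alpha(y,t)&=b_\alpha(t)+\sum_{k>k_0}\one_{W_k}(\alpha)\,\beta_k\,
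 \chi_{J_k}(t)\,\phi_{k,j}(y-h_{k-1}),\\
\tilde a_\alpha(\gamma,t)&=b_\alpha(t)+\sum_{k>k_0}\one_{W_k}(\alpha)\,\beta_k\,
 \chi_{J_k}(t)\,\one_{I_k}(\gamma).
\end{align*}
Each $w_\alpha$ is a finite sum of smooth functions with disjoint supports in
time. Both $w_\alpha$ and $\tilde a_\alpha$ are at most $m$, because
$\beta_k\le m_*$. Condition \eqref{e:mod} holds because, by concavity,
\[
\beta_k\min\{1,4r/\delta_k\}\le\omega(\delta_k)\min\{1,r/\delta_k\}\le\omega(r).
\]

\smallskip
\emph{Step 4. Both $a$ and $\tilde a$ give solutions.}
Let $(L,Y)$ and $(\tilde L,\tilde Y)$ be the processes for $a$ and $\tilde a$.
To verify \eqref{e:consistent}, we have to show that for $k>k_0$ and $t\in J_k$,
almost surely on $\{\alpha\in W_{k,j}\}$,
\begin{equation}\label{e:check}
\phi_{k,j}(Y_t-h_{k-1})=0,\qquad
\phi_{k,j}(\tilde Y_t-h_{k-1})=\one_{I_k}(\tilde L_t).
\end{equation}
The two processes have the same arrivals in each $I_i$, and arrivals in
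$I_i\cup J_i$ occur only when $\alpha\in W_i$. We use this together with
\eqref{e:order} and the disjointness of three consecutive sets $W_i$.

The process $L$ has no arrivals in the intervals $J_i$, and
\[
\PP[L_t\in I_{k\pm1}]=h_{k\pm1},\qquad\PP[L_t\in I_k,\ L_t>u]=X_k(u).
\]
For $\alpha\in W_{k,j}$ there are two cases. If $L_t\in I_k$, then
$Y_t-h_{k-1}=X_k(L_t)\in S_{k,j}$. Otherwise $L_t$ precedes $I_{k+1}$, and
$Y_t-h_{k-1}\ge h_k+h_{k+1}\ge h_k+4\delta_k$ by \eqref{e:hk}.
In both cases \eqref{e:phi} gives the first equality in \eqref{e:check}.

For $\tilde L$, put
$\eta=h_k\bigl(1-\exp(-\beta_k\int_0^t\chi_{J_k}(s)\,ds)\bigr)\in[0,2\delta_k]$.
By the choice of $\beta_{k+1}$, the probability of an arrival in $J_{k+1}$ is
$2\delta_{k+1}=\delta_k$. Hence
\begin{gather*}
\PP[\tilde L_t\in J_k]=\eta,\qquad
\PP[\tilde L_t\in I_{k-1}]=h_{k-1},\qquad
\PP[\tilde L_t\in J_{k+1}]=\delta_k,\\
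\PP[\tilde L_t\in I_k,\ \tilde L_t>u]=(1-\eta/h_k)X_k(u),\qquad
\PP[\tilde L_t\in I_{k+1}]=h_{k+1}-\delta_k .
\end{gather*}
For $\alpha\in W_{k,j}$ there are three cases.
If $\tilde L_t\in J_k$, then $\tilde Y_t\le\eta\le h_{k-1}$.
If $\tilde L_t$ precedes $I_{k+1}$, then
$\tilde Y_t-h_{k-1}\ge h_k+h_{k+1}\ge h_k+4\delta_k$.
If $\tilde L_t\in I_k$, then $x=X_k(\tilde L_t)\in S_{k,j}$ and
\[
\tilde Y_t-h_{k-1}=x+\delta_k+\eta\,(1-x/h_k)\in x+[\delta_k,3\delta_k].
\]
In all three cases \eqref{e:phi} gives the second equality in \eqref{e:check}.

By Proposition~\ref{p:rep}(i), $\theta_a$ and $\theta_{\tilde a}$ are the flows
of two solutions with the same data. They are different, since at
$(\gamma,t)=(\inf J_k,\sup J_k)$ they take the values $0$ and $2\delta_k$.
\end{prfof}

\begin{rem}
In both examples the measures $\mu_t$ of the two solutions differ as well.
Indeed, the total evaporation $\int w\,d\mu_t$ vanishes on a time interval for
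one solution, while its integral over that interval is positive for the other.
\end{rem}

\begin{prfof}{Corollary~\ref{c:iff}}
Part (i) is Theorem~\ref{t:unique} with $A=1$, together with
Theorem~\ref{t:sharp}(i). If $\pi$ has a finite mean, then $H_\pi(x)\asymp x^2$
as $x\to0$, which gives (ii).

Since $H_\pi(x)\le x$, Osgood's condition implies
${\cal I}(H_\pi,\omega)=\infty$ for every $\pi$. Suppose that it fails, so that
the numbers $q_k=\delta_k/\omega(\delta_k)$ are summable. Choose positive numbers
$1=\eps_1\ge\eps_2\ge\cdots$ tending to $0$ such that the numbers
$x_k=q_k/\eps_k$ are summable. Let $n$ be a random positive integer with
$\PP[n\ge k]=\eps_k$, and let $\pi$ be the distribution of $\max_{k\le n}1/x_k$.
Then $H_\pi(x_k)\ge x_k\eps_k=q_k$, so ${\cal I}(H_\pi,\omega)<\infty$ by
\eqref{e:dyadic}. This proves (iii).

In (iv), $H_\pi(x)=x^2\int_0^{1/x}\pi((u,\infty))\,du$ is of order $x^{1+b}$,
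$x^2\log(1/x)$, or $x^2$ as $x\to0$, according as $b<1$, $b=1$, or $b>1$.
The terms of the series in \eqref{e:dyadic} are then of order $k^{-p/(1+b)}$,
$k^{-p/2}(\log k)^{-1/2}$, or $k^{-p/2}$, respectively. The series diverges
exactly when $p\le1+\min\{b,1\}$.
\end{prfof}

\end{document}
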